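\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Y}{\mathbb Y_\pm}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\de}{\mathfrak d}
\newcommand{\cone}{\widetilde{BS}{}^D_{k,k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}

\title{A Categorified Boij--S\"oderberg Pairing for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ford and Levinson paired the Betti table of a $GL_k$-equivariant complex on $k\times n$ matrices with the cohomology table of a sheaf on $Gr(k,\C^n)$. They proved that the result lies in the Boij--S\"oderberg cone of square matrices, and asked whether it comes from a construction on complexes.

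We give such a construction for all $k\le n$. It is an exact bifunctor whose Betti numbers are precisely those of the numerical pairing. Its values are free complexes on square matrices, with coefficients in an algebra carrying a real-valued rank function. Enlarging the coefficients is necessary: over $\C$ no such functor exists for $n>k\ge2$, even up to a fixed scalar. For $k=2$ and bounded weights, we obtain ordinary complexes over $\C$, up to a scalar.

The main step is to choose pure resolutions for all comparable pairs of weights so that they form a commutative diagram.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boij--S\"oderberg theory}
Eisenbud and Schreyer \cite{ES} determined the cone of Betti tables of graded Cohen--Macaulay modules by pairing these tables with cohomology tables on projective space. Eisenbud and Erman \cite{EE} then explained their pairings by a functor. It takes a graded free complex and a sheaf to a graded free complex over $\C[t]$. Every Eisenbud--Schreyer inequality reflects the fact that this output becomes exact when $t$ is inverted.

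\subsection{Grassmannian Boij--S\"oderberg theory}
Let $V=\C^k$, and let $R_{k,n}$ be the coordinate ring of $\Hom(V,\C^n)$, where $k\le n$. Let $\Y$ be the set of dominant weights of $GL_k$, ordered by containment. A bounded minimal complex $F$ of finitely generated equivariant free modules has terms
\[F_p=\bigoplus_\lambda \Sch_\lambda(V)^{\beta_{p,\lambda}}\otimes R_{k,n}.\]
Its \textbf{rank Betti table} has entries $\widetilde\beta_{p,\lambda}=\beta_{p,\lambda}\dim\Sch_\lambda(V)$. The complex descends to a complex of vector bundles $\F$ on $Gr(k,\C^n)$, with $V$ replaced by the tautological bundle $\mathcal S$.

For a coherent sheaf $\E$, or a bounded complex of such sheaves, put $\gamma_{q,\lambda}=\dim H^q(\E\otimes\Sch_\lambda(\mathcal S))$. The \textbf{Ford--Levinson pairing} is the table
\[\widetilde\Phi(\beta,\gamma)_{i,\lambda}=\sum_{p-q=i}\beta_{p,\lambda}\,\gamma_{q,\lambda}.\]

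Write $R=R_{k,k}$. Let $\cone$ be the cone spanned by the rank Betti tables of minimal complexes over $R$ that become exact after inverting the determinant. Ford, Levinson and Sam \cite{FLS} constructed a pure resolution for every pair $\lambda\subsetneq\mu$: a generically invertible map from a free $R$-module generated in weight $\mu$ to one generated in weight $\lambda$. The homological shifts of these span $\cone$ \cite{FL}.

\begin{theorem}[{\cite[Theorem 1.13]{FL}}]\label{thm:FL}
If $\F$ is exact and $\E$ is a coherent sheaf, then $\widetilde\Phi(\beta(F),\gamma(\E))\in\cone$.
\end{theorem}

The proof in \cite{FL} finds a perfect matching and does not build a complex from $F$ and $\E$. Its authors ask for a categorified pairing like that of \cite{EE}. We know of no earlier answer for $k\ge2$.

\subsection{Results of this paper}

\subsubsection{Fractional multiplicities}
The most literal form of the question has a negative answer.

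\begin{proposition}\label{prop:no}
Let $n>k\ge2$. There is no constant $N>0$ such that $N\widetilde\Phi(\beta(F),\gamma(\E))$ is the rank Betti table of a complex over $R$ for all $F,\E$ as in Theorem \ref{thm:FL}.
\end{proposition}

The difficulty is that the pairing calls for a free module of rank one generated in weight $\lambda$, that is, for $1/\dim\Sch_\lambda(V)$ copies of $\Sch_\lambda(V)\otimes R$. We make room for such modules by extending scalars.

A \textbf{rank algebra} is a unital $\C$-algebra $\U$ with a Sylvester rank function on its matrices, normalized by $\rk(1)=1$ (Section \ref{sec:rank}). The basic example is $\Mat_N(\C)$, with the usual rank divided by $N$. Working over this algebra amounts to multiplying all Betti tables by $N$, so rank algebras extend the usual practice of working up to multiples.

\subsubsection{Commuting pure resolutions}

\begin{definition}\label{def:young}
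Let $\Lambda\subseteq\Y$. A \textbf{Young family} on $\Lambda$ over $\U$ consists of unital homomorphisms $\End(\Sch_\lambda V)\to\U$, for $\lambda\in\Lambda$, with the following property. If $\rho_\lambda:GL_k\to\U^\times$ denote the resulting representations, then
\[m_{\lambda\mu}(T):=\rho_\lambda(T)^{-1}\rho_\mu(T)\]
is a polynomial in the entries of $T$ whenever $\lambda\subseteq\mu$.
\end{definition}

Given such a family, let $P_\lambda$ be the free right $R\otimes\U$-module of rank one, with the action $(gf)(T)=\rho_\lambda(g)f(Tg)$. As an equivariant $R$-module, it is a sum of copies of $\Sch_\lambda(V)\otimes R$. Left multiplication by $m_{\lambda\mu}$ is an equivariant map $P_\mu\to P_\lambda$, invertible away from $\det=0$. These maps are therefore pure resolutions, and they satisfy $m_{\lambda\mu}m_{\mu\nu}=m_{\lambda\nu}$.

\begin{theorem}\label{thm:young}
For every $k$, there is a Young family on all of $\Y$ over some rank algebra $\U$.
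\end{theorem}

\subsubsection{The categorified pairing}
Fix such a family. Let $\mathcal K_\U$ be the homotopy category of bounded complexes of finite sums of the $P_\lambda$, with equivariant $R\otimes\U$-linear maps. A complex $G$ is \textbf{minimal} if its differential vanishes at $T=0$. In that case $\widetilde\beta_{i,\lambda}(G)$ is the number of copies of $P_\lambda$ in $G_i$. It is the $\U$-rank of the $\lambda$-isotypic part of $H_i(G\otimes_R\C)$, so it is a homotopy invariant.

\begin{theorem}[Categorified pairing]\label{thm:main}
For all $n\ge k$ there is a functor, exact in each variable,
\[\Phi:D^b\big(\mathrm{mod}^{GL_k}R_{k,n}\big)\times D^b\big(Gr(k,\C^n)\big)\longrightarrow\mathcal K_\U\]
with the following properties, for all $F$ and $\E$.
\begin{enumerate}
\item[(i)] $\Phi(F,\E)$ is isomorphic to a minimal complex with rank Betti table $\widetilde\Phi(\beta(F),\gamma(\E))$.
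\item[(ii)] $\Phi(F,\E)[\det^{-1}]\simeq R\Gamma(\F\otimes\E)\otimes_\C R[\det^{-1}]\otimes_\C\U$. Hence $\Phi(F,\E)$ is exact away from $\det=0$ if and only if $R\Gamma(\F\otimes\E)=0$.
\end{enumerate}
\end{theorem}

The change of coefficients does not enlarge the target cone.

\begin{proposition}\label{prop:cone}
If a minimal complex $G\in\mathcal K_\U$ is exact away from $\det=0$, then $\widetilde\beta(G)\in\cone$.
\end{proposition}

Taking Betti tables in Theorem \ref{thm:main} thus recovers Theorem \ref{thm:FL}. It does so for complexes $\E$ as well, and under the weaker hypothesis $R\Gamma(\F\otimes\E)=0$.

For Grassmannians of $2$-planes we can return to ordinary modules.

\begin{theorem}\label{thm:two}
Let $k=2$ and let $\Lambda\subset\Y$ be finite. There is a Young family on $\Lambda$ over $\Mat_N(\C)$, for some $N$. Consequently, on complexes $F$ with weights in $\Lambda$, there is an exact pairing with values in complexes of finitely generated equivariant free $R_{2,2}$-modules. Its values have rank Betti table $N\widetilde\Phi(\beta(F),\gamma(\E))$, and are exact away from $\det=0$ if and only if $R\Gamma(\F\otimes\E)=0$.
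\end{theorem}

By Proposition \ref{prop:no}, the dependence of $N$ on $\Lambda$ cannot be removed. For $k\ge3$, we do not know whether a matrix algebra suffices for every finite $\Lambda$.

\subsection{Structure of the paper}
Section \ref{sec:back} collects facts on rank functions and quiver Hecke algebras. Sections \ref{sec:chain} and \ref{sec:young} prove Theorem \ref{thm:young}. Section \ref{sec:pair} constructs the pairing, and Section \ref{sec:two} treats $k=2$. The appendix proves a gluing lemma for rank functions.

\section{Background}\label{sec:back}

\subsection{Rank functions}\label{sec:rank}
Categories in this subsection are essentially small, additive and $\C$-linear, and functors are linear. A \textbf{rank function} on a category $\Z$ assigns a real number $f(\phi)\ge0$ to each morphism, subject to
\[f(\phi\psi)\le\min\{f(\phi),f(\psi)\},\qquad
f\begin{pmatrix}\phi&*\\0&\psi\end{pmatrix}\ge f\begin{pmatrix}\phi&0\\0&\psi\end{pmatrix}=f(\phi)+f(\psi).\]
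A Sylvester rank function on an algebra is a rank function on its finitely generated free modules. We order rank functions pointwise. They are closed under positive linear combinations and pointwise limits.

A \textbf{measured category} is an abelian category with a function $\dim\ge0$ on objects that is additive on short exact sequences. The rank of a morphism is the dimension of its image. Thus every functor from $\Z$ to a measured category has a rank function. An \textbf{extension} of measured categories is an exact functor preserving dimensions.

We may always divide by the Serre subcategory of objects of dimension zero. After this, a morphism is invertible if its rank equals the dimensions of its source and target.

Let $\Ab(\Z)$ be Freyd's free abelian category \cite{Fr}. Functors from $\Z$ to an abelian category are equivalent to exact functors out of $\Ab(\Z)$. Rank functions on $\Z$ correspond bijectively to dimension functions on $\Ab(\Z)$; see \cite{Ma,CB}.

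To recall the correspondence, set $\chi(\operatorname{coker}\phi)=f(1)-f(\phi)$ on finitely presented $\Z$-modules, where $1$ is the identity of the target of $\phi$. View $\Ab(\Z)$ as the category of finitely presented functors on these modules. Each object has a projective resolution coming from a right exact sequence $M'\to M\to M''\to0$, and its dimension is $\chi(M')-\chi(M)+\chi(M'')\ge0$. In particular, \emph{every rank function is that of a functor to a measured category}.

\begin{lemma}[Gluing]\label{lem:glue}
Let $X:\Z\to\mathcal A$ and $Y:\Z\to\mathcal B$ be functors to measured categories. There are extensions $\mathcal A\to\mathcal V\leftarrow\mathcal B$ and a morphism $t:X\to Y$ in $\mathcal V$ such that:
\begin{enumerate}
\item[(a)] If $X$ and $Y$ have the same rank function, then $t$ is an isomorphism.
\item[(b)] Consider any morphism $\left(\begin{smallmatrix}\alpha&0\\ v\,t_C\,u&\delta\end{smallmatrix}\right)$, with $C\in\Z$, with $\alpha,u$ in $\mathcal A$, and with $\delta,v$ in $\mathcal B$. Its rank is at least the rank obtained from any other choice of $\mathcal V$ and $t$.
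\end{enumerate}
\end{lemma}

This lemma is only a tool here. It follows the triangular matrix method of Cohn and Schofield \cite{Sch}, and we include a proof in the appendix.

\subsection{Quiver Hecke modules}
We use finite-dimensional modules over the quiver Hecke algebras of type $A_\infty$ \cite{KL,Ro}. The dots act nilpotently, and we ignore gradings. Each module is a sum of subspaces indexed by words in $\mathbb Z$.

We write $MN$ for the convolution product. It is exact in both variables and commutative on the Grothendieck ring. There is a duality that fixes simple modules and reverses products.

Let $L_c$ be the one-dimensional module with word $c$. Every power $L_c^j$ is simple. If $|c-c'|\ge2$, crossing the strands gives an isomorphism $\sigma:L_c^iL_{c'}^j\to L_{c'}^jL_c^i$.

For a partition $\lambda$, let $p_\lambda$ be the Specht module \cite[\S5]{BK}. It has a basis of standard tableaux, and the word of a tableau is its content sequence. Dots act by zero. A crossing exchanges two consecutive entries, and gives zero if the result is not standard.

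Two simple modules \textbf{commute} if their product is simple. A simple module is \textbf{real} if it commutes with itself. We need the following facts.

\smallskip
\noindent\textbf{(H1)} There is an exact contravariant functor $\omega$ to $GL(V)$-representations which is monoidal, so that $\omega(MN)=\omega(M)\otimes\omega(N)$, and which has $\omega(L_c)=V$ and $\omega(p_\lambda)=\Sch_\lambda V$. Indeed, by \cite{BK,Ro} our modules are the integral modules of the degenerate affine Hecke algebras, compatibly with induction. We take $\omega(M)=\Hom_{S_m}(M,V^{\otimes m})$.

\smallskip
\noindent\textbf{(H2)} For $\lambda$ with at most $k$ parts, put $I(\lambda)=\{\lambda_i-i:1\le i\le k\}$. Two sets $I,J$ of equal size are \textbf{weakly separated} if no four increasing integers lie alternately in $I\setminus J$ and $J\setminus I$. A product of modules $p_\lambda$, with repetitions allowed, is simple if the sets $I(\lambda)$ are pairwise weakly separated \cite[Theorems 1 and 2]{LNT}. The classes $[p_\lambda]$ are flag minors indexed by the sets $I(\lambda)$, so they satisfy the Pl\"ucker relations \cite{LNT}. These results concern affine Hecke algebras, and transfer to our setting by \cite{BK,Ro}.

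\smallskip
\noindent\textbf{(H3)} Let $M$ be real and let $N,N'$ be simple. The following results are due to Kang, Kashiwara, Kim and Oh (\cite{K1} and \cite[\S\S3.1, 3.2, 4.1]{K2}).
\begin{enumerate}
\item[(a)] The modules $MN$ and $NM$ have simple heads, written $M\nabla N$ and $N\nabla M$. Each head occurs once as a composition factor. By duality, each is the socle of the opposite product.
\item[(b)] There is an integer $\de(M,N)=\de(N,M)\ge0$, which vanishes exactly when $M$ and $N$ commute. Each composition factor $S$ of $NN'$ satisfies $\de(M,S)\le\de(M,N)+\de(M,N')$. In particular, products of commuting real modules are real.
\item[(c)] If $\de(M,N)\le1$, then $M$ commutes with $M\nabla N$ and with $N\nabla M$.
\item[(d)] If $K$ is simple and $N\to KK''$ and $K'K\to N'$ are nonzero maps, then the composite $K'N\to K'KK''\to N'K''$ is nonzero.
\end{enumerate}

\smallskip
\noindent\textbf{(H4)} If $\mu/\lambda$ is a box of content $c$, then $p_\lambda\nabla L_c=p_\mu$ and $\de(p_\lambda,L_c)\le1$. The first claim follows by adding the box to each tableau. The second follows from the formula
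\[\de(L_c,M)=\varepsilon_c(M)+\varepsilon_c^*(M)+\langle h_c,\operatorname{wt}M\rangle\]
of \cite[Corollary 3.8]{KKOP}. Its first two terms are the longest runs of $c$ at the two ends of words of $M$. For $M=p_\lambda$ they sum to at most $\delta_{c,0}$, and the last term is $1-\delta_{c,0}$.

\begin{lemma}\label{lem:swap}
Let $B$ be simple, and suppose that it commutes with $B^+=B\nabla L_c$. The inclusion $B^+\to L_cB$ and the projection $BL_c\to B^+$ give an isomorphism
\[BB^+\longrightarrow BL_cB\longrightarrow B^+B.\]
\end{lemma}
\begin{proof}
The map is nonzero by (H3d), and its source and target are simple.
\end{proof}

\section{Chains of commuting modules}\label{sec:chain}

We will need to add a box to every factor of a product of Specht modules, through steps to which Lemma \ref{lem:swap} applies. This can be done when the exponents grow by doubling.

\begin{proposition}\label{prop:chain}
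Let $A_1,\dots,A_s$ be pairwise commuting real modules. Let $W$ be real with $\de(A_i,W)\le1$ for all $i$, and put $A_i^+=A_i\nabla W$. Let $e_1\ge1$ and $e_i=e_1+\dots+e_{i-1}$ for $i\ge2$. Set
\[j=\sum e_i,\qquad A=\prod A_i^{e_i},\qquad B_t=A\nabla W^t\quad(0\le t\le j).\]
\begin{enumerate}
\item[(a)] $B_t$ is a quotient of a product obtained from $A$ by replacing $t$ factors $A_i$ with $A_i^+$. Moreover, $B_j=\prod(A_i^+)^{e_i}$.
\item[(b)] $B_t$ commutes with $B_{t+1}$ for $0\le t<j$.
\end{enumerate}
The same holds with all products reversed.
\end{proposition}

\begin{proof}
By (H3c), $A_i^+$ commutes with $A_i$ and $W$. For any $i,l$, possibly equal, we get surjections
\[A_iA_lW^2\to A_iA_l^+W\cong A_iWA_l^+\to A_i^+A_l^+.\]
The same module also surjects onto $A_l^+A_i^+$. Both products therefore have the simple head $(A_iA_l)\nabla W^2$, with multiplicity one. By duality this module is also the socle of $A_i^+A_l^+$, so that product is simple. Thus the $A_i^+$ are real and commute pairwise. Iterating the displayed surjection proves (a), since $AW^t$ has a simple head.

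We prove (b) and its mirror image together, by induction on $s$. The two arguments are symmetric. For $s=1$ we have $B_t=A_1^{j-t}(A_1^+)^t$, and the claim is clear.

Let $s>1$ and $e=e_s$, so that $j=2e$. Put $A'=\prod_{i<s}A_i^{e_i}$ and $A''=\prod_{i<s}(A_i^+)^{e_i}$. By (H3b), both $\de(A_i,A_s^+)$ and $\de(A_i^+,A_s)$ are at most one. By induction, consecutive terms commute in each of the sequences
\[C_t=A'\nabla(A_s^+)^t,\qquad D_t=A_s^t\nabla A''\qquad(0\le t\le e).\]
By (H3b) again, $A_s$ commutes with every $C_t$ and every $C_tC_{t+1}$. Likewise $A_s^+$ commutes with every $D_t$ and every $D_tD_{t+1}$. There are surjections
\begin{align*}
AW^t&\to A_s^{e-t}A'(A_s^+)^t\to A_s^{e-t}C_t,\\
AW^{2e-t}&\to A_s^tA''(A_s^+)^{e-t}\to D_t(A_s^+)^{e-t}.
\end{align*}
Their targets are simple, so they are $B_t$ and $B_{2e-t}$. Hence the product of two consecutive $B$'s has the class of $A_s^uC_tC_{t+1}$ or of $(A_s^+)^uD_tD_{t+1}$, for some $t$ and $u$. These modules are simple.
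\end{proof}

\section{Commuting pure resolutions}\label{sec:young}

We first sketch the proof of Theorem \ref{thm:young}. Fix $h\ge1$. We seek objects $X_\lambda$, for $\lambda$ in the $k\times h$ rectangle, and a commutative diagram of isomorphisms between the objects $\Sch_\lambda V\otimes X_\lambda$ that factor through Pieri maps. We build the rank function of this diagram one slice at a time.

At each stage, the first $r$ rows of $\lambda$ vary and the other rows serve as a parameter. We carry along solutions for all products of parameters. A monotone limit makes these solutions compatible, and Proposition \ref{prop:chain} shows that the new maps remain invertible in the limit.

For $0\le r\le k$ and $0\le b\le h$, the region at \textbf{stage} $(r,b)$ is
\[\Omega=\Omega_{r,b}=\{\ell: h\ge\ell_1\ge\dots\ge\ell_r\ge b\}.\]
Its top element is $(h^r)$. An \textbf{edge} $\ell\subset\ell'$ adds one box and is labeled by the content of that box. The two labels of a square of edges differ by at least two. Any two monotone paths with the same ends are related by moves across squares.

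\subsection{Systems of modules}

\begin{definition}
A \textbf{system of degree $j$} on $\Omega$ consists of quiver Hecke modules $N_\ell$ and, for each edge $\ell\subset\ell'$ with label $c$, a map $\pi:N_\ell L_c^j\to N_{\ell'}$. We require:
\begin{enumerate}
\item[(S1)] No word of $N_{\ell'}$ ends in $c^{j+1}$, and $\pi$ identifies $N_\ell\boxtimes L_c^j$ with the part of $N_{\ell'}$ whose words end in $c^j$.
\item[(S2)] The two composites around a square agree under $\sigma:L_c^jL_{c'}^j\cong L_{c'}^jL_c^j$.
\end{enumerate}
The \textbf{top} of $N$ is $N_{(h^r)}$, and we put $\|N\|=\dim\omega(N_{(h^r)})$.
\end{definition}

\begin{lemma}\label{lem:top}
A map between the tops of two systems of the same degree extends uniquely to a morphism of systems. Every subquotient of the top of $N$ is the top of a subquotient system of $N$.
\end{lemma}
\begin{proof}
Since $L_c^j$ is simple, (S1) recovers $N_\ell$ from $N_{\ell'}$ as a multiplicity space, exactly and functorially. So maps, submodules and quotients descend along edges and retain (S1). By (S2), the result is independent of the path.
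\end{proof}

Let $N$ have degree $j$. For an edge with label $c$ and any $i\ge0$, define
\[\theta_N:N_\ell L_c^{i+j}\to L_c^iN_{\ell'},\qquad u\boxtimes v\boxtimes v'\mapsto\tau\cdot\big(v\boxtimes\pi(u\boxtimes v')\big).\]
Here $v\in L_c^i$ and $v'\in L_c^j$, and $\tau$ crosses the strands of $v$ past those of $u$. To see that this is a module map, consider the part of $L_c^iN_{\ell'}$ whose words end in $c^{i+j}$. By (S1), its Mackey filtration \cite{KL} has a single layer. The formula is the Mackey isomorphism onto that layer.

If $M$ has degree $i$, define the product $MN$ by
\[(MN)_\ell=M_\ell N_\ell,\qquad \pi_{MN}=(\pi_M\,1)\circ(1\,\theta_N).\]

\begin{lemma}\label{lem:theta}
The two composites of $\theta_N$ around a square agree, under $\sigma$ on the source and target. The product $MN$ is a system of degree $i+j$, and $\theta_{MN}=(\theta_M\,1)\circ(1\,\theta_N)$.
\end{lemma}
\begin{proof}
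Evaluate the two composites on a pure tensor and apply (S2). The resulting strand diagrams differ only by sliding crossings of $c$-strands with $c'$-strands past other strands, and by cancelling such crossings in pairs. Since $|c-c'|\ge2$, these relations hold without error terms.

This also gives (S2) for $MN$. Condition (S1) is again the Mackey isomorphism for a single layer. The two sides of the last identity are given by isotopic strand diagrams.
\end{proof}

\subsection{Diagrams}
A \textbf{diagram of degree $j$} on a subset $\Omega'\subseteq\Omega$ consists of objects $X_\ell$ of an additive category, and an arrow
\[a:\omega(L_c^j)\otimes X_{\ell'}=V^{\otimes j}\otimes X_{\ell'}\longrightarrow X_\ell\]
for each edge of $\Omega'$. The two composites around each square must agree under $\omega(\sigma)$. In degree zero this is an ordinary commutative diagram.

Diagrams of degree $j$ are the functors out of an additive category $\Z_j(\Omega')$, presented by these generators and relations. So a diagram in a measured category has a rank function.

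Let $N$ be a system of degree $j$ and $X$ a diagram of degree $i+j$. Define $N\star X$ to have objects $\omega(N_\ell)\otimes X_\ell$ and arrows
\[\omega(L_c^iN_{\ell'})\otimes X_{\ell'}\xrightarrow{\ \omega(\theta_N)\ }\omega(N_\ell)\otimes\omega(L_c^{i+j})\otimes X_{\ell'}\xrightarrow{\ a\ }\omega(N_\ell)\otimes X_\ell.\]
By Lemma \ref{lem:theta}, this is a diagram of degree $i$, and $(MN)\star X=M\star(N\star X)$. The construction is covariant in $X$, contravariant in $N$, and compatible with restriction to subsets.

It is given by a functor $\Z_i(\Omega')\to\Z_{i+j}(\Omega')$. Pulling back along this functor defines an operation $f\mapsto N\star f$ on rank functions, which is linear, order-preserving and continuous. A short exact sequence $0\to N'\to N\to N''\to0$ makes all arrows of $N\star X$ block triangular. Therefore
\begin{equation}\label{eq:tri}
N\star f\ \ge\ N'\star f+N''\star f.
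\end{equation}

\subsection{Tails and balanced families}
A \textbf{tail} at stage $(r,b)$ is a sequence $x$ with $b\ge x_1\ge\dots\ge x_{k-r}\ge0$. The Specht modules $p_{(\ell,x)}$, with the maps that add a box to a tableau, form a system $p_x$ of degree one. Put $I(x)=\{x_i-r-i\}$.

The \textbf{type} of a product of $j$ systems $p_x$ is the number $j$ together with the multiset union of their sets $I(x)$. Types form a commutative monoid, and we write $x$ for the type of $p_x$. A \textbf{system of type $\zeta$} is a subquotient of a product of type $\zeta$.

Let $\mathcal C$ be a maximal set of tails whose sets $I(x)$ are pairwise weakly separated. A \textbf{$\mathcal C$-monomial} is a product of systems $p_x$ with $x\in\mathcal C$. It is simple, by (H2). The following use of the Laurent phenomenon is borrowed from monoidal categorification \cite{HL,KK}.

\begin{lemma}\label{lem:laurent}
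Let $N$ be a system of type $\zeta$. There is a $\mathcal C$-monomial $Q$, say of type $\zeta'$, such that every composition factor of $NQ$ is a $\mathcal C$-monomial of type $\zeta+\zeta'$. In particular, $\|N\|>0$ if $N\ne0$.
\end{lemma}
\begin{proof}
It suffices to treat a product $N$ of tails. By (H2), the classes of the tops of the $p_x$ satisfy the Pl\"ucker relations of $Gr(k-r,k-r+b)$. If this Grassmannian is a point, there is nothing to prove. Otherwise $\mathcal C$ is a cluster in its coordinate ring \cite{Sc,OPS}. So every Pl\"ucker coordinate is a Laurent polynomial in $\mathcal C$ \cite{FZ}, homogeneous for the torus action.

After clearing denominators, $[NQ]$ is a linear combination of classes of $\mathcal C$-monomials of the stated type. These monomials are simple, so they include all composition factors.
\end{proof}

Consider a family of rank functions $f^\eta$, one for each type $\eta$, where $f^\eta$ is defined on $\Z_j(\Omega')$ if $\eta$ has degree $j$. Call the family \textbf{balanced} if
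\[p_x\star f^{\eta+x}=\|p_x\|\,f^\eta\qquad\text{for all tails $x$ and all types $\eta$.}\]

\begin{lemma}\label{lem:bal}
A balanced family satisfies $N\star f^{\eta+\zeta}=\|N\|f^\eta$ for every system $N$ of type $\zeta$.
\end{lemma}
\begin{proof}
This is clear for products of tails. In general, choose $Q$ as in Lemma \ref{lem:laurent}. Summing over the composition factors $S$ of $NQ$ and using \eqref{eq:tri}, we get
\[\|Q\|\;N\star f^{\eta+\zeta}=(NQ)\star f^{\eta+\zeta+\zeta'}\ge\sum_S\|S\|f^\eta=\|N\|\,\|Q\|f^\eta.\]
This proves one inequality. Now $N$ is a graded piece of a filtration of a product $P$ of type $\zeta$. Summing over the graded pieces $N'$ gives
\[\|P\|f^\eta=P\star f^{\eta+\zeta}\ge\sum N'\star f^{\eta+\zeta}\ge\sum\|N'\|f^\eta=\|P\|f^\eta.\]
So equality holds for each piece.
\end{proof}

\subsection{The induction}
Let $r\ge1$. The slice $\ell_r=b$ of $\Omega_{r,b}$ is a copy of $\Omega_{r-1,b}$. On it, $p_x$ restricts to the system $p_{(b,x)}$ of stage $(r-1,b)$. Write $\eta\mapsto(b,\eta)$ for the induced map of types.

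For a product $Q$ of type $\eta$, let $\kappa_\eta$ be the ratio of the norm of its restriction to $\|Q\|$. By Weyl's dimension formula, $\kappa_x$ is a constant times $\prod_{i\in I(x)}(b-r-i)/(h-r-i)$. Hence $\kappa_\eta$ depends only on $\eta$, and $\kappa_{\eta+\zeta}=\kappa_\eta\kappa_\zeta$.

\begin{proposition}\label{prop:ind}
There are balanced families $f^\eta_{r,b}$ on $\Omega_{r,b}$, for all stages, such that:
\begin{enumerate}
\item[(i)] $f^0_{r,b}$ gives rank one to the identity of each vertex and to each arrow;
\item[(ii)] for $b<h$, the restriction of $f^\eta_{r,b}$ to $\Omega_{r,b+1}$ is $f^\eta_{r,b+1}$;
\item[(iii)] for $r\ge1$, its restriction to the slice $\ell_r=b$ is $\kappa_\eta^{-1}f^{(b,\eta)}_{r-1,b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $r=0$ or $b=h$, the region is a point. We then take every $f^\eta$ to be the ordinary rank of complex matrices. We continue by increasing induction on $r$ and decreasing induction on $b$.

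Split $\Omega=\Omega_{r,b}$ into $\Omega^+=\Omega_{r,b+1}$ and the slice $\Omega^-$ where $\ell_r=b$. Conditions (ii) and (iii) prescribe families $f_\pm^\eta$ on $\Omega^\pm$. Both are balanced for the tails of stage $(r,b)$.

The remaining edges, which we call \textbf{new}, have label $c=b+1-r$. They are indexed by the region $\partial=\Omega_{r-1,b+1}$, which has one copy in $\Omega^+$ and one in $\Omega^-$. All labels in $\partial$ are at least $c+2$, so $L=L_c$ is a constant system of degree zero on $\partial$. Its maps $\theta$ are the crossings $\sigma$. A diagram of degree $j$ on $\Omega$ is therefore the same as a pair of diagrams $X^\pm$ on $\Omega^\pm$ together with a morphism
\begin{equation}\label{eq:new}
L^j\star X^+|_\partial\longrightarrow X^-|_\partial.
\end{equation}

\smallskip
\noindent\textbf{Step 1: the greatest extension.}
Apply Lemma \ref{lem:glue}(b) to the two sides of \eqref{eq:new}, using the categories $\Ab(\Z_j(\Omega^\pm))$ measured by $f^\eta_\pm$. A directed path uses at most one new edge, so every morphism of $\Z_j(\Omega)$ has the form in that lemma. Any rank function extending $f_\pm^\eta$ is realized in a common extension of these two categories. Hence there is a greatest rank function $g^\eta$ on $\Z_j(\Omega)$ extending $f^\eta_\pm$.

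Since $f_\pm$ are balanced, $\|p_x\|^{-1}p_x\star g^{\eta+x}$ is another such extension. Thus
\begin{equation}\label{eq:super}
p_x\star g^{\eta+x}\le\|p_x\|\,g^\eta.
\end{equation}

\smallskip
\noindent\textbf{Step 2: balancing.}
For a product $Q$ of tails, of type $\zeta$, set
\[g_Q^\eta=\frac1{\|Q\|}\sum_S S\star g^{\eta+\zeta},\]
where $S$ runs over the composition factors of $Q$, with multiplicity. This does not depend on the order of the factors of $Q$. By Lemma \ref{lem:bal}, it extends $f_\pm^\eta$. By \eqref{eq:tri} and \eqref{eq:super},
\[g^\eta_{Qp_x}\le\frac1{\|Q\|\,\|p_x\|}\sum_S S\star\big(p_x\star g^{\eta+\zeta+x}\big)\le g^\eta_Q.\]
So the $g_Q^\eta$ form a decreasing net, indexed by the directed set of multisets of tails. Let $f^\eta$ be its limit. It satisfies (ii) and (iii).

Fix a tail $x$ and choose $\mathcal C$ containing $x$. By Lemma \ref{lem:laurent}, the products $Q$ whose composition factors are all $\mathcal C$-monomials are cofinal. For such a $Q$, every $p_xS$ is simple. Hence
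\[p_x\star g_Q^{\eta+x}=\|p_x\|\,g^\eta_{p_xQ}.\]
Passing to the limit shows that the family $f^\eta$ is balanced.

\smallskip
\noindent\textbf{Step 3: the new arrows.}
It remains to prove (i) for a new arrow $a$. We have $g^0_Q(a)\le1$, and we show that equality holds for every $Q$.

By monotonicity, we may add factors to $Q$. So we may assume that its composition factors $S$ are $\mathcal C$-monomials. Then $g_Q^0$ is a convex combination of the $g_S^0$, and it suffices to treat a monomial. Adding factors once more, we may take $Q=\prod p_{x_i}^{e_i}$, with exponents as in Proposition \ref{prop:chain}. Let $\eta$ be its type and $j$ its degree.

Now $g_Q^0=\|Q\|^{-1}Q\star g^\eta$. Since $g^\eta$ is the greatest extension, it suffices to find one diagram $X$ whose rank function extends $f_\pm^\eta$ and for which the new arrows of $Q\star X$ are isomorphisms.

We work at stage $(r-1,b+1)$, whose region is $\partial$, and write $f_\partial$ for its family. By (H2) and (H4), Proposition \ref{prop:chain} applies with
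\[A_i=p_{(h^{r-1},b,x_i)},\qquad W=L,\qquad A_i^+=p_{(h^{r-1},b+1,x_i)}.\]
By part (a) of that proposition and Lemma \ref{lem:top}, each $B_t$ extends to a system on $\partial$ of degree $j$ and of some type $\eta_t$. The systems $B_0$ and $B_j$ are the restrictions of $Q$ to the two copies of $\partial$. Put
\[\varphi_t=\frac{\|Q\|}{\|B_t\|}\,f_\partial^{\eta_t}.\]
By (ii) and (iii) at earlier stages, $\varphi_0=f_-^\eta|_\partial$ and $\varphi_j=f_+^\eta|_\partial$.

Choose diagrams $X^\pm$ with rank functions $f^\eta_\pm$. For $0\le t<j$, choose a diagram $Y_t$ on $\partial$ with rank function
\[\frac{\|Q\|}{\|B_t\|\,\|B_{t+1}\|}\,f_\partial^{\eta_t+\eta_{t+1}}.\]
By Lemma \ref{lem:bal}, the diagrams $B_{t+1}\star Y_t$ and $B_t\star Y_t$ have rank functions $\varphi_t$ and $\varphi_{t+1}$. Apply Lemma \ref{lem:glue}(a) successively, $j+1$ times. This places all these diagrams in one measured category, and gives diagrams $X_0,\dots,X_j$ on $\partial$ with
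\[X_0=X^-|_\partial,\qquad X_j=X^+|_\partial,\qquad X_t\cong B_{t+1}\star Y_t,\qquad X_{t+1}\cong B_t\star Y_t.\]

The inclusion $B_{t+1}\to LB_t$ induces a morphism $a_t:L\star X_{t+1}\to X_t$. Combining it with the projection $B_tL\to B_{t+1}$ gives
\begin{equation}\label{eq:step}
B_{t+1}\star X_{t+1}\longrightarrow B_t\star L\star X_{t+1}\longrightarrow B_t\star X_t.
\end{equation}
This composite is obtained by applying $-\star Y_t$ to the map of Lemma \ref{lem:swap}. By Proposition \ref{prop:chain}(b), it is an isomorphism.

Define $X$ by taking \eqref{eq:new} to be $a_0\circ(L\star a_1)\circ\dots\circ(L^{j-1}\star a_{j-1})$. By (S2), the maps $\pi$ of $Q$ along the new edges form a nonzero morphism $B_0L^j\to B_j$. Since $B_0L^j$ has a simple head, this morphism is a nonzero multiple of the composite of the projections $B_tL\to B_{t+1}$. So the new arrows of $Q\star X$ are, up to that scalar, the composite of the $j$ isomorphisms \eqref{eq:step}.
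\end{proof}

\subsection{Proof of Theorem \ref{thm:young}}
Let $\mu/\lambda$ be a box and let $\iota:\Sch_\mu V\to\Sch_\lambda V\otimes V$ be equivariant. Consider a map
\[\phi=(1\otimes a)(\iota\otimes1):\Sch_\mu V\otimes X'\to\Sch_\lambda V\otimes X,\qquad a:V\otimes X'\to X.\]
For $T\in GL_k$ we have
\begin{equation}\label{eq:pieri}
\big(\Sch_\lambda(T)^{-1}\otimes1\big)\,\phi\,\big(\Sch_\mu(T)\otimes1\big)=(1\otimes a)(1\otimes T\otimes1)(\iota\otimes1),
\end{equation}
which is linear in $T$.

At stage $(k,0)$, the region consists of all partitions in the $k\times h$ rectangle. There is one tail, the empty one. Its system $p$ consists of the modules $p_\lambda$, and $\|p\|=1$. Let $X$ be a diagram realizing the rank function of degree one from Proposition \ref{prop:ind}. Then $p\star X$ has rank function $f^0_{k,0}$.

After dividing by objects of dimension zero, $p\star X$ is thus a commutative diagram of isomorphisms between objects $\Sch_\lambda V\otimes X_\lambda$ of dimension one. Use it to identify these objects, and let $\U_h$ be their common endomorphism algebra. This is a rank algebra, and it receives a unital map from each $\End(\Sch_\lambda V)$.

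By \eqref{eq:pieri}, $m_{\lambda\mu}$ is linear when $\mu/\lambda$ is a box. Multiplying along a chain shows that it is a form of degree $|\mu|-|\lambda|$ whenever $\lambda\subseteq\mu$. So we have a Young family on the rectangle.

Twisting all $\rho_\lambda$ by a power of $\det$ leaves $m_{\lambda\mu}$ unchanged. Hence $\U_{2h}$ carries a Young family on the weights with $-h\le\lambda_i\le h$. Let $\U$ be a nonprincipal ultraproduct of the algebras $\U_{2h}$, with the ultralimit of their rank functions. Each $\End(\Sch_\lambda V)$ maps to $\U$. Each $m_{\lambda\mu}$ remains polynomial, because its degree is independent of $h$. \qed

\section{The pairing between complexes and sheaves}\label{sec:pair}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivariant derived category of $R_{k,n}$ is the bounded homotopy category of equivariant free modules. Choose for each free module $M$ a decomposition $M=\bigoplus M_\lambda$, where $M_\lambda$ is generated in weight $\lambda$. By the Cauchy identity and the Littlewood--Richardson rule, a component $\phi_{\lambda\mu}:M_\mu\to M'_\lambda$ of a map vanishes unless $\lambda\subseteq\mu$. If the map is minimal, it vanishes unless $\lambda\subsetneq\mu$.

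Let $\check C$ be the \v Cech complex of a fixed finite affine cover of the Grassmannian, and let $\mathcal M_\lambda$ be the bundle associated to $M_\lambda$. Set
\[\Phi(M,\E)=\bigoplus_\lambda\check C(\mathcal M_\lambda\otimes\E)\otimes_\C P_\lambda,\qquad \Phi(\phi,\E)_{\lambda\mu}=\check C(\phi_{\lambda\mu}\otimes\E)\otimes m_{\lambda\mu}.\]
This is a functor, because $m_{\lambda\lambda}=1$ and $m_{\lambda\mu}m_{\mu\nu}=m_{\lambda\nu}$. For a complex $F$, let $\Phi(F,\E)$ be the total complex. The construction respects homotopies, shifts and cones in both variables.

Let $F$ be minimal. Contract each complex of vector spaces $\check C(\F_{p,\lambda}\otimes\E)$ onto its cohomology. The differential coming from $F$ is a perturbation that lowers $p$, so the homological perturbation lemma applies. It gives a homotopy equivalence from $\Phi(F,\E)$ to a bounded complex whose $i$-th term is
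\[\bigoplus_\lambda\bigoplus_{p-q=i}H^q\big(\Sch_\lambda(\mathcal S)\otimes\E\big)^{\beta_{p,\lambda}}\otimes P_\lambda.\]
Every term of its differential contains a factor $m_{\lambda\mu}$ with $\lambda\subsetneq\mu$, which vanishes at $T=0$. So this complex is minimal. Thus $\Phi$ takes values in $\mathcal K_\U$ and satisfies (i). It also kills acyclic complexes $\E$, so it descends to $D^b(Gr(k,\C^n))$.

Multiplication by $\rho_\lambda(T)$ identifies $P_\lambda[\det^{-1}]$ with $R[\det^{-1}]\otimes\U$. Under these identifications every $m_{\lambda\mu}$ becomes the identity. Hence $\Phi(F,\E)[\det^{-1}]$ is the \v Cech complex of $\F\otimes\E$, tensored with $R[\det^{-1}]\otimes\U$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
We use the Betti graph of \cite{FL}. It has $\widetilde\beta_{i,\lambda}(G)$ vertices labeled $(i,\lambda)$, and joins $(i,\lambda)$ to $(i+1,\mu)$ when $\lambda\subsetneq\mu$. A perfect matching writes the table as a sum of shifted pure tables, which lie in $\cone$ by \cite{FLS}. So it suffices to check Hall's condition.

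The bounded free complex $G[\det^{-1}]$ is exact, hence contractible. Setting $T=1$ gives a contractible complex $(C,d)$ of free $\U$-modules. Its basis is the vertex set, and the entries of $d$ are supported on edges.

Let $S=\bigsqcup S_i$ be a set of vertices whose homological degrees $i$ have the same parity, and let $\Gamma=\bigsqcup\Gamma_i$ be its set of neighbors. Let $\phi_i$ be the restriction of $d_i$ to $\U^{S_i}$, and let $\psi_i$ be the projection of $d_{i+1}$ to $\U^{S_i}$. A contracting homotopy writes the identity of $\U^{S_i}$ as a sum of two maps, factoring through $\phi_i$ and $\psi_i$. Thus
\[|S_i|\le\rk\phi_i+\rk\psi_i.\]
The maps $\phi_{i+1}$ and $\psi_{i-1}$ factor through $\U^{\Gamma_i}$, and their composite is zero. Thus
\[\rk\phi_{i+1}+\rk\psi_{i-1}\le|\Gamma_i|.\]
Summing gives $|S|\le|\Gamma|$. This holds for both parities, so the graph has a perfect matching.
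\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no}]
Let $J$ be the ideal of maximal minors, and let $F$ resolve the Cohen--Macaulay module $\Sym^mV\otimes R_{k,n}/J$. Then $\beta_{0,(m)}=1$ and $\beta_{p,(m)}=0$ for $p\ne0$.

Let $\E$ be the sheaf $\mathcal O(m-2)$ on a line in the Grassmannian. On that line, $\mathcal S\cong\mathcal O^{k-1}\oplus\mathcal O(-1)$, so $\gamma_{1,(m)}=1$. The entry of $\widetilde\Phi$ at $(-1,(m))$ is therefore $1$.

In a rank Betti table over $R$, this entry is a multiple of $\dim\Sym^mV$. So $N$ would be a multiple of $\binom{m+k-1}{k-1}$ for every $m$, which is impossible.
\end{proof}

\section{Finite coefficients for $2\times2$ matrices}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
After twisting and enlarging $\Lambda$, we may take $\Lambda=\{(a,b):h\ge a\ge b\ge0\}$ with $h\ge1$.

For a pairwise weakly separated subset $\mathcal C\subseteq\Lambda$, put
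\[\U_{\mathcal C}=\End_\C\Big(\omega\big(\textstyle\prod_{\lambda\in\mathcal C}p_\lambda\big)\Big).\]
By (H2), the products in different orders are isomorphic simple modules. The isomorphisms are unique up to scalars, so $\U_{\mathcal C}$ is canonically independent of the order. For $\mathcal C'\subseteq\mathcal C$, listing $\mathcal C'$ first gives a unital embedding $\U_{\mathcal C'}\to\U_{\mathcal C}$. These embeddings are transitive.

For $0\le a<h$ and $0\le b\le a+1$, let
\[\mathcal C_{a,b}=\{(a,b'):b\le b'\le a\}\cup\{(a+1,b'):0\le b'\le b\}.\]
No member of this set exceeds another in both rows, so the set is weakly separated. Order these sets lexicographically by $(a,b)$. Each partition in $\Lambda$ belongs to a consecutive run of them, and each pair differing by a box lies in one of them.

Choose $N$ divisible by the sizes of all the matrix algebras $\U_{\mathcal C_{a,b}}$. Embed these algebras unitally in $\Mat_N(\C)$, one after another. By the Skolem--Noether theorem, the embeddings for consecutive sets $\mathcal C,\mathcal C'$ can be made to agree on $\U_{\mathcal C\cap\mathcal C'}$. We obtain one embedding of each $\U_{\{\lambda\}}=\End(\Sch_\lambda V)$.

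Let $\mu/\lambda$ be a box. We can compute $m_{\lambda\mu}$ inside $\U_{\{\lambda,\mu\}}$. By Lemma \ref{lem:swap}, the two orderings are identified by a map
\[\Sch_\mu V\otimes\Sch_\lambda V\to\Sch_\lambda V\otimes V\otimes\Sch_\lambda V\to\Sch_\lambda V\otimes\Sch_\mu V.\]
This is the one-box map of \cite{FLS}, evaluated at the identity matrix. By \eqref{eq:pieri}, $m_{\lambda\mu}$ is linear. So we have a Young family over $\U=\Mat_N(\C)$.

The proof of Theorem \ref{thm:main} now applies to complexes with weights in $\Lambda$. Finally, apply the Morita equivalence $-\otimes_\U\C^N$. It takes $P_\lambda$ to an equivariant free $R_{2,2}$-module of rank $N$, generated in weight $\lambda$.
\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:glue}}

Extend $X$ and $Y$ to exact functors on $\Ab(\Z)$. For $A\in\mathcal A$ and $B\in\mathcal B$, consider symbols $v\,t_C\,u$, where $C\in\Ab(\Z)$, $u:A\to XC$ and $v:YC\to B$. Impose the relations
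\[(v\circ Y\phi)\,t_{C_1}\,u=v\,t_{C_2}\,(X\phi\circ u)\qquad\text{for }\phi:C_1\to C_2.\]
The resulting set $\mathcal M(A,B)$ is the colimit of $\Hom(YC,B)$ over the pairs $(C,u)$. This colimit is filtered, since $X$ is left exact. So $\mathcal M(A,B)$ is a vector space, with sums formed on direct sums of the objects $C$, and it is linearly functorial in $A$ and $B$.

Let $\xi=v\,t_C\,u$, and let $A_0\subseteq A$ and $B_0\subseteq B$. Write $\xi(A_0)\subseteq B_0$ if some subobject $C'\subseteq C$ satisfies
\[u(A_0)\subseteq XC',\qquad v(YC')\subseteq B_0.\]
Taking images and preimages of $C'$ shows that this condition is independent of the symbol representing $\xi$. It holds if $A_0=0$ or $B_0=B$. It is preserved by adding two elements that satisfy it, by shrinking $A_0$, and by enlarging $B_0$. Moreover,
\begin{equation}\label{eq:cut}
(\delta\xi\alpha)(A_0)\subseteq B_0\iff\xi(\alpha A_0)\subseteq\delta^{-1}B_0.
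\end{equation}

Let $\mathcal T$ be the category of pairs $(A,B)$, with morphisms
\[\phi=\begin{pmatrix}\alpha&0\\\xi&\delta\end{pmatrix}:(A,B)\to(A',B'),\qquad\xi\in\mathcal M(A,B').\]
A \textbf{cut} of $\phi$ is a pair $(A_0,B_0)$ with $A_0\subseteq\ker\alpha$, with $\operatorname{im}\delta\subseteq B_0\subseteq B'$, and with $\xi(A_0)\subseteq B_0$. Its \textbf{value} is $\dim(A/A_0)+\dim B_0$. Let $f(\phi)$ be the infimum of the values of its cuts. We check, using \eqref{eq:cut}, that $f$ is a rank function.

Consider a composite $\phi'\phi$. A cut $(A_0,B_0)$ of $\phi$ gives the cut $(A_0,\delta'B_0)$ of the composite. A cut $(A_0',B_0')$ of $\phi'$ gives the cut $(\alpha^{-1}A_0',B_0')$. Neither operation increases the value. This proves the first axiom.

The direct sum of cuts of $\phi$ and $\psi$ is a cut of $\phi\oplus\psi$. Conversely, take a cut of $\left(\begin{smallmatrix}\phi&*\\0&\psi\end{smallmatrix}\right)$. Its intersection with the first summands is a cut of $\phi$, and its projection to the second summands is a cut of $\psi$. Their values add up to the original value. This proves the remaining axioms.

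Realize $f$ by a functor from $\mathcal T$ to a measured category $\mathcal V$ with no nonzero objects of dimension zero. On $\mathcal A$ and $\mathcal B$, the function $f$ is the given rank. So an exact sequence in either category goes to a complex whose homology has dimension zero. Hence $\mathcal A\to\mathcal V$ and $\mathcal B\to\mathcal V$ are extensions. The symbols $t_C$ define a morphism $t:X\to Y$.

For (a), we have $\dim XC'=\dim YC'$ for every $C'\in\Ab(\Z)$. A cut of $t_C$ witnessed by $C'$ therefore has value at least
\[\dim XC-\dim XC'+\dim YC'=\dim XC=\dim YC.\]
So $t_C$ is invertible.

For (b), let $t':X\to Y$ be a morphism in any common extension. It extends to $\Ab(\Z)$. For each cut $(A_0,B_0)$, the matrix formed with $t'$ sends $A_0\oplus B$ into $B_0$. Its rank is thus at most the value of the cut, and hence at most $f(\phi)$. \qed

\end{document}
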